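# Veto-free generation of coherent QED radiation in Monte Carlo event generators

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we show that the soft-photon pattern of any set of massless charges is an exact multiple cover of the pattern of one dipole. For $n$ charges it splits into at most $2n-3$ cylinders, on each of which photons are uniform in a rapidity and an azimuth. From this we construct a process-independent final-state QED shower with the full multipole soft limit, the DGLAP collinear limit and exact momentum conservation. It has unit weights, an elementary Sudakov exponent and no veto step. By comparison, the most recent unit-weight method accepts a fraction of its trials tending to $1/N$ for $N$ charge pairs. We prove that no overestimate formed from a non-negative sum of dipoles avoids this loss in the worst case. We then match the shower to NLO, with a non-negative subtraction term integrated in closed form. Finally, we give an exact unit-weight soft-photon generator for arbitrary masses, based on the roots of Gaussian random polynomials. All results are analytic.

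## 1 Introduction

Photon radiation changes lepton spectra and resonance lineshapes by more than the uncertainty of many collider measurements, so event generators must describe it for arbitrary final states. Soft photons are emitted coherently by all the charges in an event. When this pattern is written as a sum over pairs, the like-sign pairs contribute negatively, and QED has no parameter like $1/N_C^2$ to suppress them.

The soft pattern was exponentiated by Yennie, Frautschi and Suura (YFS) [1]. Monte Carlo implementations sample individual dipoles and restore the interference with a weight [2]. Kleiss and Verheyen built a coherent unit-weight shower by dividing phase space into sectors, with an overestimate that grows with the number of opposite-sign pairs [3]. It was later extended to initial states and hadron decays [4, 5]. Flower automated a QED dipole shower and its MC@NLO matching [6], and this was developed further in refs. [7, 8]. There, like-sign dipoles either produce signed event weights or are dropped in an approximation.

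The closest work is that of Bates, Kuzmin and Salam [9], who obtain a coherent unit-weight shower with next-to-leading logarithmic accuracy. They group the charges into $N$ neutral pairs, overestimate the multipole by $N$ times the sum of the pair dipoles, and veto the excess. In a footnote they raise the possibility of a lower, kinematics-dependent bound for high multiplicities.

Here we show that for massless charges no overestimate is needed, because the multipole itself can be generated directly. We obtain a shower with neither the signed weights of refs. [6–8] nor the veto of refs. [3–5, 9].

Several ingredients are known. The description of soft photons by a two-dimensional Coulomb field is standard in celestial holography [10]. Cutting a punctured sphere into flat cylinders is Mandelstam's light-cone construction for strings [11], and the graph of these cylinders is a Reeb graph. Our recoil scheme is a variant of the global maps of refs. [12, 13]. We are not aware of an earlier use of the cylinder decomposition, or of random polynomials, to generate photon radiation.

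In section 2 we construct the shower and compare its efficiency with dipole methods. Section 3 describes the NLO matching, section 4 treats massive charges, and we conclude in section 5.

### 1.1 Notation

We consider $n$ charged particles with momenta $p_i$. Their charges are non-zero integers $q_i$ in a common unit ($e/3$ suffices in the Standard Model), and $\alpha$ is the coupling for that unit. Signs are reversed for incoming particles, so $\sum_i q_i=0$. We write $N=\sum_{q_i>0}q_i$, which for unit charges is the number of pairs.

A soft photon with momentum $k=\omega\hat k$, $\hat k=(1,\hat{\mathbf n})$, is emitted with density

$$
\mathrm dn_\gamma=4\pi\alpha\,W\,\frac{\mathrm d^3k}{(2\pi)^3\,2\omega},\qquad
W=-\Big(\sum_i \frac{q_i\,p_i}{p_i\cdot k}\Big)^2 . \tag{1}
$$

We label its direction by $z=(\hat n_1+i\hat n_2)/(1+\hat n_3)$ and define

$$
y=-\tfrac12\sum_i q_i\ln(p_i\cdot k)=-\tfrac12\sum_i q_i\ln\big(|z-z_i|^2+h_i^2\big)+\text{const}. \tag{2}
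$$

Here $z_i=(p_i^1+ip_i^2)/(p_i^0+p_i^3)$ and $h_i=m_i/(p_i^0+p_i^3)$. The additive constant plays no role.

The gradient of $y$ on the unit sphere is $\omega/2$ times the transverse part of the current in eq. (1). Since that current is conserved, $W=4|\nabla y|^2/\omega^2$, and

$$
\mathrm dn_\gamma=\frac{2\alpha}{\pi}\,\frac{\mathrm d\omega}{\omega}\,\mathrm d\nu,\qquad
\mathrm d\nu=\frac{|\nabla y|^2}{2\pi}\,\mathrm d\Omega=\frac{|\nabla_z y|^2}{2\pi}\,\mathrm d^2z . \tag{3}
$$

The last equality holds because stereographic projection is conformal. We write $\nu_{ab}$ for the measure of a single unit dipole.

## 2 Construction of a veto-free QED shower

In this section and the next, the charges are massless and have distinct directions. We take $n\ge3$, since $n=2$ is a single positive dipole.

### 2.1 The multipole as a tree of dipoles

We introduce the rational function

$$
f(z)=\prod_i (z-z_i)^{-q_i},\qquad \ln f=y+i\psi , \tag{4}
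$$

which has degree $N$. The differential $\mathrm d\ln f$ has $n$ simple poles on the sphere, and therefore $n-2$ zeros counted with multiplicity. We call these zeros *nodes*. No soft radiation is emitted at a node, whereas a dipole radiates in every direction. Hence $\nu$ is never a non-negative combination of the $\nu_{ab}$, and a change of variables is needed.

A *contour* is a connected component of a level set of $y$, and it is *critical* if it contains a node. We remove the charges and the critical contours from the sphere and call the remaining connected pieces *tubes*.

**Result 1.**

(a) For any non-negative function $O$ of the photon direction,

$$
\int O\,\mathrm d\nu=\int_{-\infty}^{\infty}\!\mathrm dy\int_0^{2\pi}\!\frac{\mathrm d\psi}{2\pi}\sum_{z:\;f(z)=e^{y+i\psi}}O(z), \tag{5}
$$

where the sum has $N$ terms almost everywhere.

(b) The tubes are the edges of a tree, and there are at most $2n-3$ of them. Each tube $e$ is mapped conformally and one-to-one onto a cylinder $0<\eta<\ell_e$, $0\le\phi<2\pi$, on which

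$$
\mathrm d\nu=q_e^2\,\mathrm d\eta\,\frac{\mathrm d\phi}{2\pi}. \tag{6}
$$

Here $q_e\ge1$ is the magnitude of the net charge on either side of the tube.

(c) Exactly $n$ tubes are infinitely long. These *leaves* end one at each charge. On the leaf of charge $a$ we have $q_e=|q_a|$ and $\eta=\ln(\rho_a/\theta_a)+\mathcal O(\theta_a)$, where $\theta_a$ is the angle to $p_a$ and $\rho_a>0$ is a constant.

(d) The tree, the $q_e$, the $\ell_e$ and the tube containing a given photon are unchanged by Lorentz transformations and by rescaling any $p_i$.

**Proof.** The Jacobian of $z\mapsto(y,\psi)$ is $|f'/f|^2=|\nabla_z y|^2$. Changing variables in eq. (3) gives (a).

Since $y\to\pm\infty$ at the charges, contours are compact, and a non-critical contour $C$ is a smooth closed curve. By the Cauchy–Riemann equations, $\psi$ is strictly monotonic along $C$. By the residue theorem it changes by $2\pi q_e$ in one circuit, where $q_e$ is the magnitude of the enclosed charge. In particular $q_e\geq1$.

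Now move $C$ with the vector field $\nabla y/|\nabla y|^2$. This raises $y$ at unit speed, keeps $\psi$ fixed and carries contours to contours. In each direction the motion either continues for ever, so that the curve shrinks to a charge, or stops when the curve meets a node and so tends to a critical contour. The region swept out is therefore a whole tube. For a suitable constant $c_e$,

$$
\eta+i\phi=\pm(\ln f-c_e)/q_e \tag{7}
$$

maps it one-to-one onto a cylinder. Eq. (6) follows from $\mathrm dy\,\mathrm d\psi=q_e^2\,\mathrm d\eta\,\mathrm d\phi$.

There are finitely many tubes, because each level has at most $N$ contours and there are finitely many critical levels. Form the graph whose vertices are the charges and critical contours and whose edges are the tubes. It is connected. Each tube separates the sphere by the Jordan curve theorem, so the graph is a tree.

Near charge $a$, $f$ equals the power $-q_a$ of a local holomorphic coordinate. Exactly one tube therefore ends there, and choosing $\eta$ to increase towards the charge gives (c).

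A critical contour is a connected plane graph with $v\ge1$ vertices, each of degree at least four. By Euler's formula it has at least $v+2\ge3$ faces, and each face contains a tube ending on it. A tree with $n$ end points, whose other vertices have degree at least three, has at most $2n-3$ edges. This completes (b).

Finally, by the first form of eq. (2), $y$ is a Lorentz scalar and changes only by a constant when a $p_i$ is rescaled. This gives (d). ∎

Eq. (5) is already a generator. We draw $y$ and $\psi$ uniformly, as for one dipole, and take one root of a degree-$N$ polynomial at random. Eq. (6) is an exact form of angular ordering [14]. A group of charges radiates with its squared net charge, with no azimuthal average and no hierarchy of angles.

### 2.2 Kinematics

Let the initial state be neutral. The final state has total momentum $Q$ and consists of the $n$ charged fermions and any neutral particles, including earlier photons. A tilde marks momenta before the emission. Energies and angles refer to the rest frame of $Q$, and $E_a$ is the energy of $\tilde p_a$.

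To each tube we assign an emitter $a(e)$. For a leaf this is its own charge. For an inner tube we allow any rule that depends only on the tree, such as the nearest leaf with ties broken by label.

Given a direction $\hat k$ in tube $e$ and a number $x\in(0,1)$, we set $a=a(e)$ and $\zeta=1-x$. We replace $\tilde p_a$ by $\zeta\tilde p_a$ and add a photon with momentum

$$
k'=\frac{x\,\tilde p_a\cdot Q}{\hat k\cdot(Q-x\tilde p_a)}\,\hat k . \tag{8}
$$

The denominator is positive because $Q-x\tilde p_a$ is timelike. The new total momentum $Q'=Q-x\tilde p_a+k'$ satisfies $Q'^2=Q^2$. We apply to all final-state particles the pure boost that takes $Q'$ to $Q$, and call the resulting momenta $p_i$ and $k$.

From $k\cdot Q=k'\cdot Q'=x\,\tilde p_a\cdot Q$ and $p_a\cdot(Q-k)=\zeta\,\tilde p_a\cdot Q$ we obtain

$$
\omega=xE_a,\qquad x=\frac{k\cdot Q}{k\cdot Q+p_a\cdot(Q-k)} . \tag{9}
$$

The map can be inverted at almost every real-emission point. By Result 1(d), the real momenta determine the tube and hence $a$. Eq. (9) then gives $x\in(0,1)$. With $K=\sum_{i\ne a}p_i$ running over all other particles except the new photon, the vector $X=K+p_a/\zeta$ has $X^2=Q^2$. The boost $\Lambda$ with $\Lambda X=Q$ gives

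$$
\tilde p_a=\Lambda p_a/\zeta,\qquad \tilde p_i=\Lambda p_i,\qquad k'=\Lambda k .
$$

To find the Jacobian, we insert

$$
1=\int_0^1\!\mathrm d\zeta\,\frac{2p_a\cdot K}{\zeta^2}\int\!\mathrm d^4X\,\delta(X^2-Q^2)\,\delta^4(X-K-p_a/\zeta)
$$

into the real-emission phase space $\mathrm d\Phi_R$, and make the above substitution at fixed $\zeta$ and $X$. Rescaling $p_a$ gives a factor $\zeta^2$. The inserted $\delta^4$ becomes momentum conservation for the Born phase space $\mathrm d\Phi_B$. The original one becomes $\delta^4(Q-x\tilde p_a+k'-Q')$, with $Q'=\Lambda Q$.

In the rest frame of $Q$, the vector $Q'$ is the spatial reflection of $X$. We may therefore integrate over $Q'$ in place of $X$, which gives

$$
\begin{aligned}
\mathrm d\Phi_R&=\mathrm d\Phi_B\,\mathrm dx\;2\zeta\,\tilde p_a\!\cdot Q\;\frac{\omega'\mathrm d\omega'\,\mathrm d\Omega}{16\pi^3}\;\delta\big(2k'\!\cdot(Q-x\tilde p_a)-2x\,\tilde p_a\!\cdot Q\big)\\
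&=\mathrm d\Phi_B\;\zeta\,\frac{\mathrm dx}{x}\,\frac{\omega'^2\,\mathrm d\Omega}{16\pi^3},
\end{aligned}\tag{10}
$$

where $\omega'$ is the energy of $k'$.

### 2.3 Splitting function and Sudakov factor

We define the emission probability and the evolution variable on tube $e$ by

$$
\mathrm d\mathcal P=\frac{\alpha}{\pi}\,P(x)\,\mathrm dx\,\mathrm d\nu,\qquad
P(x)=\frac{1+(1-x)^2}{x},\qquad t=\big(x\mu_e e^{-\eta}\big)^2 . \tag{11}
$$

On a leaf we take $\mu_e=E_a\rho_a$, so that $t\to\omega^2\theta_a^2$ in the collinear limit. On an inner tube, $\mu_e$ is any positive scale and $\eta$ may run in either direction. We also define, for $u<1$,

$$
F(u)=-2\ln u-\tfrac32+2u-\tfrac12u^2,\qquad
G(u)=\ln^2u+\tfrac32\ln u+\tfrac74-2u+\tfrac14u^2,
$$

and set $F=G=0$ for $u\ge1$.

**Result 2.** The shower defined by eqs. (8) and (11) has the following properties for every configuration of charges.

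(a) Its first emission covers the real-emission phase space exactly once, up to a set of measure zero, with a non-negative density.

(b) It reproduces the full multipole soft limit and the DGLAP collinear limit.

(c) The probability of no emission between $t'$ and $t<t'$ is $e^{-S(t)+S(t')}$, where

$$
S(t)=\frac{\alpha}{\pi}\sum_e q_e^2\Big[G(u_e)-G\big(u_ee^{\ell_e}\big)\Big],\qquad u_e=\frac{\sqrt t}{\mu_e}. \tag{12}
$$

(d) Emissions are generated with unit weight and without rejection, and the same tree serves for all of them.

**Proof.** Part (a) follows from section 2.2, with the evolution starting at $t'=\max_e\mu_e^2$.

Let $B$ and $R$ be the Born and real squared matrix elements. The eikonal $W$ of the real momenta equals $4|\nabla y|^2/\omega'^2$, with $y$ computed from the Born momenta. Eq. (10) therefore gives

$$
D\,\mathrm d\Phi_R=B\,\mathrm d\Phi_B\,\mathrm d\mathcal P,\qquad
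D=4\pi\alpha\,W\,\frac{1+\zeta^2}{2\zeta}\,B\ \ge 0 . \tag{13}
$$

For $x\to0$ the boost tends to the identity and $D\to4\pi\alpha WB$, which is the soft limit of $R$.

A photon sufficiently collinear to $p_a$ lies on leaf $a$, so its emitter is $a$. In this limit $k'\to x\tilde p_a$ and the boost again tends to the identity. Charge conservation gives $W\to2q_a^2\zeta/(x\,p_a\cdot k)$. Hence $D\to4\pi\alpha\,q_a^2P(x)B/(p_a\cdot k)$, which is the collinear limit of $R$. This proves (b).

An emission lies above the scale $t$ when $x>u_ee^{\eta}$. We have $\int_u^1P\,\mathrm dx=F(u)$ and $-uG'(u)=F(u)$. Integrating eq. (11) over $x$ and then over $\eta$, using eq. (6), gives (c).

For (d), we generate an emission below $t'$ as follows.

1. Draw $r$ uniformly in $(0,1)$ and solve $S(t)=S(t')-\ln r$. Stop if $t$ is below the cutoff $t_c$.
2. Choose tube $e$ with probability proportional to $q_e^2\,[F(u_e)-F(u_ee^{\ell_e})]$.
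3. Draw $x$ from $P(x)$ on $u_e<x<\min(1,u_ee^{\ell_e})$ by inverting $F$. Set $\eta=\ln(x/u_e)$ and draw $\phi$ uniformly.
4. Invert eq. (7) to find the direction, and apply the map of section 2.2.

At fixed $x$ we have $|\mathrm d\eta|=\mathrm dt/2t$, so these steps follow eq. (11) exactly. Every outcome is kinematically allowed. The map acts on the charges by one rescaling and one Lorentz transformation, so by Result 1(d) the tree survives the emission. Only the $\mu_e$ need to be updated. ∎

### 2.4 Details of the implementation

**Finding the tubes.** The nodes are the roots of $\sum_iq_i\prod_{j\ne i}(z-z_j)$, with any missing roots placed at infinity. They determine the critical levels of $y$.

We pick one level in each interval between critical levels, including the two unbounded intervals. Following the $N$ solutions of $f=e^{y+i\psi}$ once around in $\psi$ permutes them. The cycles of this permutation are the contours, and their lengths are the $q_e$. Following the solutions in $y$ at a generic fixed $\psi$ links adjacent levels. The lines of constant $\psi$ leaving each node identify the tubes that end there.

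This provides a base point in every tube. Eq. (7) is inverted by continuation from that point, which is unique because a tube contains no node.

**Use in other showers.** The tree can also replace the trial step of a shower that has its own ordering variable and recoil. Let $d_i=2\sin(\theta_i/2)$ be the chord from the photon to charge $i$, and let $d_{ij}$ be the chord between two charges. For $\delta<\min d_{ij}$, let $\Sigma_\delta$ be the region where all $d_i>\delta$.

At fixed evolution scale, suppose the shower distributes photon directions in $\Sigma_\delta$ as $\kappa\,\mathrm d\nu$, with $0\le\kappa\le1$ containing the splitting function and phase-space limits. Any overestimate of $\nu$ on $\Sigma_\delta$ then produces the same events, and hence the same logarithmic accuracy. We call the ratio of $\nu(\Sigma_\delta)$ to the total trial measure the *acceptance*.

We normalise $y=-\sum_iq_i\ln d_i$ and let $y_a$ be its value at the finite end of leaf $a$. On that leaf $\eta=(y-y_a)/q_a$, and so

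$$
\ln\rho_a=-\frac1{q_a}\Big(y_a+\sum_{j\ne a}q_j\ln d_{aj}\Big). \tag{14}
$$

On the circle $d_a=\delta$ we have $|d_j-d_{aj}|\le\delta$. There $(y-y_a)/q_a$ is at most

$$
\eta_a=\max\Big\{0,\ \ln\frac{\rho_a}{\delta}-\sum_{j\ne a}\Big|\frac{q_j}{q_a}\Big|\ln\Big(1-\frac{\delta}{d_{aj}}\Big)\Big\}.
$$

The part $\eta>\eta_a$ of the leaf is connected, approaches the charge and cannot cross this circle. It therefore lies inside it. Cutting each leaf at $\eta_a$ gives a valid trial distribution on $\Sigma_\delta$. By Result 1(c), its total measure is $\nu(\Sigma_\delta)+\mathcal O(\delta)$.

**Efficiency.** As $\delta\to0$,

$$
\nu(\Sigma_\delta)=\sum_aq_a^2\ln\frac1\delta+\mathcal O(1),\qquad
\nu_{ab}(\Sigma_\delta)=2\ln\frac1\delta+\mathcal O(1). \tag{15}
$$

The acceptance of the truncated tree thus tends to one. For $N$ pairs of unit charges, that of ref. [9] tends to $1/N$. We now show that adapting the dipole coefficients to the event cannot remove this loss in general.

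**Result 3.** Place $N$ charges $+1$ in the disc $|z-1|\le r$ and $N$ charges $-1$ in the disc $|z+1|\le r$, with $r<1$. Consider any overestimate $\sum_{a<b}c_{ab}\,\nu_{ab}\ge\nu$ on $\Sigma_\delta$. The coefficients $c_{ab}\ge0$ may depend on the charged momenta and on $\delta$, but not on the photon direction. Then

$$
\limsup_{\delta\to0}\ \text{acceptance}\ \le\ \frac1N\Big(\frac{1+r}{1-r}\Big)^2 . \tag{16}
$$

**Proof.** For small $\delta$, the direction $z=\infty$ lies in $\Sigma_\delta$. Comparing the $|z|^{-4}$ terms of the two densities there gives

$$
\sum_{a<b}c_{ab}|z_a-z_b|^2\ge\Big|\sum_iq_iz_i\Big|^2\ge4N^2(1-r)^2 .
$$

Since $|z_a-z_b|\le2(1+r)$, we have $\sum c_{ab}\ge N^2(1-r)^2/(1+r)^2$. Eq. (15) then gives eq. (16). ∎

### 2.5 Case study: four charged leptons

For $H\to e^+e^-\mu^+\mu^-$ we have $N=2$, and everything is explicit. Let leptons 1 and 2 be positive, and 3 and 4 negative. A Möbius transformation places the two nodes at $0$ and $\infty$, so that $f$ depends only on $z^2$. We can then arrange

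$$
f=\frac{z^2-b^2}{z^2-1},\qquad |b|\ge1 .
$$

The photon direction for $w=e^{y+i\psi}$ is $z=\pm\sqrt{(w-b^2)/(w-1)}$.

The critical levels are $y=0$ and $y=2\ln|b|$. There are four leaves, and one inner tube with $q_e=2$ and $\ell=\ln|b|$. Evaluating the cross-ratios of the points $\pm1,\pm b$ gives, with $s_{ij}=2p_i\cdot p_j$,

$$
\cosh\ell=\frac{\sqrt{s_{13}s_{24}}+\sqrt{s_{14}s_{23}}}{\sqrt{s_{12}s_{34}}} . \tag{17}
$$

As a check, take the planar cross-shaped configurations of ref. [9]. The signed dipole sum predicts that the constant term of $\nu(\Sigma_\delta)$ is $-2\sum_{i<j}q_iq_j\ln d_{ij}$, while the tree gives $4\ell+\sum_a\ln\rho_a$.

- For alternating charges, $\ell=0$ and $\rho_a=1$. Both expressions vanish.
- For grouped charges, $\cosh\ell=3$ and $\rho_a=2e^{-\ell}$. Both expressions equal $4\ln2$.

## 3 Matching to NLO

We consider processes with a neutral initial state whose only real correction is the emission of a photon. As usual, the observable $O$ is infrared-safe and its cuts keep the Born charges resolved. By Result 2(b), $D$ is then a local subtraction term for $R$.

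**The integrated subtraction term.** Call a photon unresolved if $\omega<\omega_0$ or if some $\theta_a<\theta_0$. Let $V_0$ be the sum of the one-loop correction and the unresolved real emission, as in standard two-cutoff slicing [15].

By eq. (9), the energy cut is exactly $x>\omega_0/E_a$. The boost of section 2.2 changes the angle between a nearly collinear photon and its emitter by a relative amount $\mathcal O(\theta_a^2)$. The angular cut is therefore $\eta<\ln(\rho_a/\theta_0)+\mathcal O(\theta_0)$ on leaf $a$. The integral of $\mathrm d\mathcal P$ over resolved photons is

$$
J=\frac\alpha\pi\sum_a\Big[q_a^2\ln\frac{\rho_a}{\theta_0}+\sum_{\substack{e\text{ inner}\\ a(e)=a}}q_e^2\ell_e\Big]\Big[2\ln\frac{E_a}{\omega_0}-\frac32\Big], \tag{18}
$$

up to terms that vanish as $\omega_0\to0$ with $\theta_0=\omega_0^2/Q^2$. In this limit we define $\bar B=B+\lim\,(V_0+BJ)$. Adding and subtracting $D$ in the sliced calculation gives

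$$
\langle O\rangle^{\rm NLO}=\int\!\mathrm d\Phi_B\,\bar B\,O(\Phi_B)+\int\!\mathrm d\Phi_R\,\big[R\,O(\Phi_R)-D\,O(\Phi_B)\big]. \tag{19}
$$

**The matched prediction.** Because $D\ge0$, the soft events of MC@NLO [16] acquire no signs from the shower. We can also use the prescription of Nason and Salam [17] to remove the signs from the hard events:

$$
\begin{aligned}
\langle O\rangle={}&\int\!\mathrm d\Phi_B\,\bar B\,\Big[e^{-S(t_c)}O(\Phi_B)+\int_{t>t_c}\!\mathrm d\mathcal P\,e^{-S(t)}\min\Big(1,\frac RD\Big)\,\mathcal F(\Phi_R,O)\Big]\\
&+\int\!\mathrm d\Phi_R\,\max(R-D,0)\,\mathcal F(\Phi_R,O).
\end{aligned}\tag{20}
$$

Here $\mathcal F$ denotes the remaining shower evolution. The factor $\min(1,R/D)$ is applied by discarding events.

To check the accuracy, we expand using $\bar B=B[1+\mathcal O(\alpha)]$, $\mathcal F=O+\mathcal O(\alpha)$ and eq. (13). The first Sudakov factor supplies $-D\,O(\Phi_B)$. The emission terms add up to $R\,O(\Phi_R)$, because $\min(R,D)+\max(R-D,0)=R$. We recover eq. (19), up to relative order $\alpha^2$ and terms that vanish with $t_c$.

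The only remaining source of negative weights is $\bar B<0$. At a Born point with $B>0$, this requires a negative NLO correction larger than the Born term.

## 4 Massive charges and the YFS resummation

With masses, $y$ is no longer harmonic. We will show that eq. (5) still has an exact counterpart, in which the polynomial is random. This section allows any masses, and incoming as well as outgoing charges. Any massless charges are again taken to have distinct directions.

We define

$$
U_\pm(z)=\prod_{\pm q_i>0}\big(|z-z_i|^2+h_i^2\big)^{|q_i|}=\sum_{j,l=0}^N(H_\pm)_{jl}\,z^j\bar z^{\,l},\qquad y=\tfrac12\ln\frac{U_-}{U_+}.
$$

Listing each positive charge $q_i$ times and expanding the product gives

$$
U_+=\sum_{I\subseteq\{1,\dots,N\}}\Big|\prod_{i\in I}(z-z_i)\prod_{i\notin I}h_i\Big|^2 , \tag{21}
$$

and similarly for $U_-$. The matrices $H_\pm$ are therefore positive semi-definite. If all masses are non-zero they are positive definite, since eq. (21) then contains polynomials of every degree up to $N$.

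With $\nabla$ now the flat gradient in $z$, we also need

$$
\sigma_\pm=\frac{\nabla^2\ln U_\pm}{4\pi}=\sum_{\pm q_i>0}\frac{|q_i|\,h_i^2}{\pi(|z-z_i|^2+h_i^2)^2}\ge0,
$$

which holds away from the directions of massless charges.

Fix $Y_-\le Y_+$. Let $m$ be the uniform measure $\mathrm dY$ on $[Y_-,Y_+]$ plus a unit point mass at each end, and define

$$
M(y)=\tfrac12\int\operatorname{sech}^2(y-Y)\,m(\mathrm dY).
$$

One trial consists of the following steps.

1. Draw $Y$ from $m$, normalised to one.
2. Draw a polynomial $g$ of degree $N$ whose coefficients are centred, circular complex Gaussians with covariance $e^YH_++e^{-Y}H_-$.
3. Choose one root $z$ of $g$ uniformly.
4. If $Y_-\le y(z)\le Y_+$, accept it with probability

$$
p_{\rm acc}=\frac1{M(y)}\,\frac{c}{c+\frac{1-T}2\sigma_++\frac{1+T}2\sigma_-},\qquad
T=\tanh(y-Y),\quad c=\frac{1-T^2}{4\pi}|\nabla y|^2 . \tag{22}
$$

**Result 4.** Let independent trials occur as a Poisson process with rate

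$$
\frac{2\alpha}\pi\,N\,(Y_+-Y_-+2)\,\frac{\mathrm d\omega}\omega .
$$

Then the accepted photons form exactly the YFS Poisson process of eq. (1) in the region $Y_-\le y\le Y_+$, with unit weights.

**Proof.** The mean density of roots of a Gaussian polynomial is $(4\pi)^{-1}\nabla^2\ln\langle|g(z)|^2\rangle$. This is the Edelman–Kostlan formula [18]. It holds because $(4\pi)^{-1}\nabla^2\ln|g|^2$ counts the roots, while $\langle\ln|g|^2\rangle-\ln\langle|g|^2\rangle$ is a constant. In our case

$$
\langle|g|^2\rangle=e^YU_++e^{-Y}U_-=2\sqrt{U_+U_-}\,\cosh(y-Y).
$$

Using $\nabla^2y=2\pi(\sigma_--\sigma_+)$, the root density is

$$
c+\tfrac12(1-T)\,\sigma_++\tfrac12(1+T)\,\sigma_- .
$$

Next, $M(y)$ is the average of $\tanh u+\operatorname{sech}^2u$ at $u=Y_+-y$ and $u=y-Y_-$. For $u\ge0$ this function equals $1+\tanh u\,(1-\tanh u)\ge1$. Hence $p_{\rm acc}\le1$.

The factor $N$ in the trial rate compensates for the choice of one root, and $Y_+-Y_-+2$ is the total mass of $m$. The accepted angular density is therefore

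$$
\int m(\mathrm dY)\,\frac{c}{M(y)}=\frac{|\nabla y|^2}{2\pi},
$$

as required by eq. (3). Independent marking and thinning preserve the Poisson property. ∎

**Choice of the interval.** Suppose all masses are non-zero, and let $\lambda_\pm$ be the largest and smallest roots of $\det(H_--\lambda H_+)=0$. Then $\lambda_-H_+\le H_-\le\lambda_+H_+$. The choice $Y_\pm=\frac12\ln\lambda_\pm$ therefore covers the whole sphere.

The acceptance is known before any photon is generated. Using the standard dipole integral, with $\cosh\chi_{ij}=p_i\cdot p_j/m_im_j$, it equals

$$
\frac{-\sum_{i<j}q_iq_j\,(\chi_{ij}\coth\chi_{ij}-1)}{N\,\big[\tfrac12\ln(\lambda_+/\lambda_-)+2\big]} . \tag{23}
$$

**Efficiency for light particles.** Scale all masses by $\epsilon\to0$ at fixed three-momenta with distinct directions. The numerator of eq. (23) becomes $\sum_iq_i^2\ln(1/\epsilon)+\mathcal O(1)$.

Let $q_\pm$ be the largest charge magnitude of each sign, and let $A=\prod_{q_a>0}(z-z_a)^{q_a}$. Eq. (21) contains the polynomials $A$ and $h_a^jA/(z-z_a)^j$ for $1\le j\le q_a$. Without the factors $h_a^j$, these form a basis by partial fractions, and they remain a basis at $\epsilon=0$. The smallest eigenvalue of $H_+$ is therefore at least a constant times $\epsilon^{2q_+}$.

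The same argument applies to $H_-$, and both matrices are bounded. Hence

$$
\tfrac12\ln(\lambda_+/\lambda_-)\le(q_++q_-)\ln(1/\epsilon)+\mathcal O(1),
$$

and

$$
\liminf_{\epsilon\to0}\ \text{acceptance}\ \ge\ \frac{\sum_iq_i^2}{N(q_++q_-)} . \tag{24}
$$

This equals one when all charges have the same magnitude. It is at least $1/3$ for any mixture of quarks and leptons, because $\sum_iq_i^2\ge2N$ and $q_\pm\le3$. In the same limit, the acceptance of the pairing bound [9] is the inverse of the number of pairs.

For slow particles the pairing bound can be the better one. Both trial rates are known in advance, so the smaller can be chosen for each event.

## 5 Conclusions

In this paper we have shown that the negative terms in the massless QED multipole can be removed exactly by a conformal change of variables. The multipole is a tree of flat cylinders, each radiating with the square of a net charge. This yields a coherent, momentum-conserving shower with unit weights, a closed-form Sudakov exponent and no veto. Overestimates formed from dipoles, in contrast, lose a factor of order $N$ in the worst case. We matched the shower to NLO with non-negative weights wherever $\bar B\ge0$, and gave an exact soft-photon generator for arbitrary masses.

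The scope of these results is limited in three ways.

- The veto-free shower and its matching apply to massless final-state charges. Masses and incoming charges are treated only in the soft limit, and the massive generator retains a veto.
- We have proved the soft and collinear limits of the new shower, but not a logarithmic accuracy. Where that is required, the tree can serve as the trial step of an existing shower, as in section 2.4. It must be rebuilt after any branching that creates charges or changes their directions by more than a common Lorentz transformation.
- We have not implemented the algorithms. Our efficiency statements count trial emissions, and the cost of the root finding remains to be measured.
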